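\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[textwidth=14cm,hcentering]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{nota}[thm]{Notation}
\newtheorem{recoll}[thm]{Recollection}
\newtheorem{ex}[thm]{Example}
\newtheorem{ques}[thm]{Question}
\newtheorem*{ex*}{Example}
\newtheorem*{rmk*}{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathcal T}
\newcommand{\N}{\mathcal N}
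\newcommand{\V}{\mathcal V}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\sto}{\rightsquigarrow}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\cofib}{cofib}

\title{A tensor-triangular Gabriel theorem for free rigid $2$-rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the prime ideals of the free rigid stably symmetric monoidal $\infty$-category on a representation of a Dynkin quiver, for instance on a morphism or a chain of morphisms, over an arbitrary rational rigid base. They are indexed by a noncrossing partition, a finite-dimensional representation, and a point of a graded affine space. Representations in a general rigid category need not split into the indecomposables of Gabriel's theorem, even after extension of scalars, but every prime is realized by one that does.

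As applications, we compute the Balmer spectrum of the Barthel--Hyslop--Ramzi counterexample to the Nerves of Steel conjecture, and prove a Nullstellensatz which is uniform in the size of the representation.
\end{abstract}

\tableofcontents

\section*{Introduction}

Rigid stably symmetric monoidal $\infty$-categories, or \emph{$2$-rings} for short, are the basic objects of tensor-triangular geometry, and the free ones are its polynomial rings. In \cite{Fr}, Ramzi gives a formula for free $2$-rings in terms of cobordisms and computes their mapping objects. Once a polynomial ring has been written down, one wants to know its spectrum. We address this question, rationally, for the free $2$-ring $\A_\Gamma$ on a representation of a Dynkin quiver $\Gamma$. The basic cases are the free $2$-rings on a morphism and on a chain of composable morphisms.

An object $Z\in\A_\Gamma$ is a recipe which builds an object $Z(F)$ out of a representation $F$, using tensor products, duals, cofibers and retracts. The Balmer spectrum $\Spc(\A_\Gamma)$ records which recipes can vanish simultaneously. For representations in vector spaces, this is controlled by Gabriel's theorem: $F$ is a sum of indecomposables taken from a finite list. In a general $2$-ring there is no such normal form, already for a single morphism.

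\begin{ex*}
Over $\Q[s_1,\dots,s_N]/(s_1^2,\dots,s_N^2)$, the matrix $\mathrm{diag}(s_1,\dots,s_N)$ squares to zero, while the $N$th power of its trace is nonzero. Letting $N\to\infty$ in a reduced product and inverting the trace, we obtain a nonzero $2$-ring with an endomorphism $f$ such that $f^2=0$ and $\mathrm{tr}(f)$ is invertible. If $f$ factored as a split epimorphism $p$ followed by a split monomorphism $i$, then $f^2=0$ would give $pi=0$, and so $\mathrm{tr}(f)=\mathrm{tr}(pi)=0$. Thus $f$ has no such factorization in any nonzero extension.
\end{ex*}

Free $2$-rings on morphisms are also where Barthel, Hyslop and Ramzi \cite{BHR} found their counterexample to the Nerves of Steel conjecture. The homological spectrum is then strictly larger than the Balmer spectrum, so the primes cannot be read off from the residue fields in the usual way. Our main result is that they nevertheless behave as if Gabriel's theorem were true.

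To state it, let $\D$ be the bounded derived category of $\Gamma$ over $\Q$. It has finitely many thick subcategories $\T$, indexed by noncrossing partitions. Let $r(\T)$ be the corank of $K_0(\T)$ in $K_0(\D)$. Let $\V(\T)$ be the set of isomorphism classes of objects of $\T$, where each indecomposable summand is identified with its even shifts. Finally, let
\[R_r=\Q[t_{j,i}: 1\le j\le r,\ i\ge 0],\qquad |t_{j,i}|=2i.\]

\begin{thm*}[Theorem~\ref{thm:main}]
Let $\Gamma$ be a Dynkin quiver and $B$ a rational $2$-ring. There is a partition into subspaces
\[\Spc(B\otimes\A_\Gamma)=\coprod_{\T\subset\D}\ \coprod_{V\in\V(\T)}\Spc(B\otimes R_{r(\T)}).\]
On each piece, the support of an object $Z$ is the support of an explicit endomorphism object. Every prime is the kernel of evaluation at a representation of the form $\bigoplus_P P\otimes X_P$, where $P$ runs over the indecomposable representations of $\Gamma$ over $\Q$.
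\end{thm*}

Here $\T$ records the directions in which a representation is Schur-finite, and $V$ is its finite-dimensional part. The variables $t_{j,i}$ record the dimensions of the remaining part, with their circle actions. For $B=\Perf(\Q)$, the pieces are the homogeneous spectra $\Spec^h(R_r)$.

\begin{ex*}
For the free $2$-ring on a morphism, either none, exactly one, or all three of the source, target and cofiber are Schur-finite. The spectrum is, as a set,
\[\Spec^h(R_2)\ \sqcup\ \big(\NN^2\times\Spec^h(R_1)\big)^{\sqcup 3}\ \sqcup\ \NN^6 .\]
\end{ex*}

For $B=\Perf(\Q)$ we also determine how the pieces are glued: Theorem~\ref{thm:top} gives generators for the topology in terms of the specialization order on finite-dimensional representations. In the case studied in \cite{BHR}, the answer is completely explicit.

\begin{cor*}[Corollary~\ref{cor:pointed}]
The spectrum of the free rational $2$-ring on a pointed object is obtained from $\Spec^h\Q[t_0,t_1,\dots]$ by attaching, for each $d\in\Z$, one infinite chain of points specializing to $(t_0-d,t_1,t_2,\dots)$.
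\end{cor*}

Another consequence is that thick ideals can be tested on ordinary representations, with no bound on their size.

\begin{cor*}[Corollary~\ref{cor:nss}]
Let $\delta\in K_0(\D)$ and $Z,Z'\in\A_\Gamma$. Suppose that $Z'(V)=0$ implies $Z(V)=0$ for every $V\in\D$ of class $\delta$. Then $Z$ lies in the thick ideal generated by $Z'$ in the free $2$-ring on a representation of dimension $\delta$.
\end{cor*}

Let us explain the proof. It is easy to degenerate any representation to a split one. The difficulty is to show that this does not change the prime. To do so we move in the opposite direction, and \emph{deform} the representation until it acquires large split summands. At the outset, the only morphisms of $\D$ known to factor through it are the socle maps supplied by Serre duality. A one-parameter deformation lets us pass from two such morphisms to an ``extension'' of them. In Dynkin type every morphism has finite length, so we eventually reach identities.

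\begin{rmk*}
The results have three limitations. They are rational. The classification is false for wild quivers, by Example~\ref{ex:wild}. Finally, for general $\Gamma$ we do not give a combinatorial description of the specialization order between two finite-dimensional representations; see Question~\ref{q:order}.
\end{rmk*}

\subsection*{Relation to other work}
Our starting point is the computation of mapping objects in \cite{Fr}, which builds on work of Barkan and Steinebrunner. The closest work on spectra is \cite{BHR}. It describes many primes of the free $2$-ring on an object, and shows that setting the base point to zero is conservative on a generic localization of the free $2$-ring on a pointed object. Coulembier \cite{Cou26} proves a conservativity statement of the same kind for a related category. To our knowledge, $\Spc(\A_\Gamma)$ was not known for any quiver with an arrow.

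Hyslop \cite{Hys} treats Schur-finite $2$-rings, adapting Deligne's arguments from \cite{Del02}. Lemma~\ref{lm:deligne} below is due to them. Proposition~\ref{prop:objects} was proved by Ramzi \cite{Noshift} for objects of non-integer dimension, using Deligne's semisimplicity theorem \cite{Del07}, and we reduce to that case. The ultraproduct idea in this reduction also goes back to \cite{Del07}. For additive and abelian analogues concerning a single object, see \cite{Cou18,EHS}.

Degenerating an extension to a direct sum is classical, see e.g.\ \cite{Bon}. Our induction on length is modelled on Auslander's description of finite representation type through functors of finite length \cite{Aus}. The main new ingredient is the deformation argument of Section~\ref{sec:proof}.

\subsection*{Sectionwise outline}
Section~\ref{sec:prelim} collects what we need about free $2$-rings, Nullstellensatzian $2$-rings and quivers. Section~\ref{sec:cons} constructs the primes in our list and shows that they are distinct. Section~\ref{sec:proof} proves that there are no others. Section~\ref{sec:calc} is about the topology, and Section~\ref{sec:conseq} contains the Nullstellensatz and the wild example.

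\subsection*{Conventions}
Categories are $\infty$-categories.
\begin{enumerate}
\item From now on, a \emph{$2$-ring} is a small, idempotent complete, $\Q$-linear, stably symmetric monoidal category whose objects are all dualizable. Unadorned tensor products of $2$-rings are over $\Perf(\Q)$, and we write $C\otimes R$ for $C\otimes\Perf(R)$.
\item An \emph{extension} of $C$ is a nonzero $2$-ring under $C$. An example is the category of compact modules over a nonzero commutative algebra in $\Ind(C)$. We use the same name for an object and for its image in an extension.
\item Filtered colimits of nonzero $2$-rings are nonzero. In particular so is the \emph{reduced product} $\operatorname{colim}_n\prod_{N\ge n}C_N$ of nonzero $2$-rings $C_N$.
\item We write $\hom$ for mapping spectra and $\Hom=\pi_0\hom$.
\item $\Spc$ is the spectrum of \cite{Bal}. By rigidity, $Z$ lies in the thick ideal generated by $Z'$ if and only if $\supp Z\subset\supp Z'$.
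\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

\subsection{Free $2$-rings and Dimensions}

\begin{recoll}\label{rec:free}
Let $\A^r$ be the free $2$-ring on objects $Y_1,\dots,Y_r$. We use the following case of \cite[Corollaries 4.2 and 4.8]{Fr}. The ring $\End(\one_{\A^r})$ is the free commutative $\Q$-algebra $R_r$, and $t_{j,0}=\dim Y_j$. For $r=1$, the $R_1$-module $\hom(\one,Y^{\otimes a}\otimes(Y^\vee)^{\otimes b})$ is zero if $a\ne b$, and is free on the $a!$ products of coevaluations if $a=b$. As $\A^r=(\A^1)^{\otimes r}$, all mapping objects in $\A^r$ are perfect $R_r$-modules.
\end{recoll}

Write $R_1=\Q[t_0,t_1,\dots]$. An object $X$ of a $2$-ring $C$ classifies a map $\A^1\to C$, and so has a \emph{Dimension}
\[\Dim X=(t_i(X))_{i\ge0}\in\prod_{i\ge 0}\pi_{2i}\End(\one_C).\]
It is additive in cofiber sequences, since it comes from a map $K(C)\to\End(\one_C)^{BS^1}$, cf.\ \cite{Noshift}. We have $\Dim\one=(1,0,0,\dots)$.

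Since $R_r$ is free, a map out of it is determined up to homotopy by the images of the generators. We have $\Spc(\Perf R_r)=\Spec^h(R_r)$, and supports are cut out by finitely many homogeneous equations. For finitely many variables this is \cite{DS}, and one passes to the colimit.

\begin{cons}\label{cons:e}
The $R_r$-linear functor $\hom(\one,-):\A^r\to\Perf(R_r)$ is right adjoint to the unit functor. Given $R_r\to\End(\one_C)$, it induces a right adjoint $\Pi$ to $C\to C\otimes_{R_r}\A^r$, compatible with base change in $C$. Since $\Pi(\one)=\one$, the functor $C\to C\otimes_{R_r}\A^r$ is fully faithful. For $Z\in C\otimes_{R_r}\A^r$ we put
\[e(Z)=\Pi(Z^\vee\otimes Z)\in C.\]
As $\hom(\one,e(Z))=\End(Z)$, we have $e(Z)=0$ if and only if $Z=0$.
\end{cons}

\subsection{Nullstellensatzian $2$-rings}

\begin{recoll}
A nonzero $2$-ring $C$ is \emph{Nullstellensatzian} if every extension which is compact among $2$-rings under $C$ admits a retraction to $C$. Every nonzero $2$-ring has a Nullstellensatzian extension, see \cite[Appendix A]{BSY} and \cite{BHR,Noshift}.

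Every extension is a filtered colimit of compact ones. This gives the following \emph{transfer principle} for Nullstellensatzian $C$. If finitely many objects and morphisms, subject to finitely many equations in the homotopy category with parameters in $C$, exist in some extension, then they exist in $C$. For example, objects or morphisms of $C$ which vanish in an extension are zero, and objects which become isomorphic in an extension are isomorphic.
\end{recoll}

We write $S_\lambda$ for Schur functors, and use the following facts from \cite[\S1]{Del02}, see also \cite[\S2]{Hys}. If $S_\lambda X=0$ and $\lambda\subset\mu$, then $S_\mu X=0$. Schur-finite objects, i.e.\ those killed by some $S_\lambda$, are closed under sums. In a nonzero $2$-ring, $S_\lambda(\one^a\oplus\Sigma\one^b)=0$ if and only if $\lambda$ contains the rectangle with $a+1$ rows and $b+1$ columns.

\begin{lm}\label{lm:deligne}
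Let $C$ be Nullstellensatzian.
\begin{enumerate}
\item $\pi_*\End(\one)=k[u^{\pm1}]$ for a field $k$, with $|u|=2$.
\item A Schur-finite object is isomorphic to $\one^a\oplus\Sigma\one^b$ for a unique pair $(a,b)$. An object which is not Schur-finite has $\one^N$ as a retract for every $N$.
\item $C$ has an object which is not Schur-finite.
\end{enumerate}
\end{lm}
\begin{proof}
(1) If $s$ has even degree and is not invertible, then $\one\otimes_{\Q[s]}\Q=\cofib(s)$ is a nonzero algebra in which $s$ vanishes. If $s$ has odd degree, then $\one\otimes_{\Lambda[s]}\Q\neq0$, because the module $\Lambda[s]$ is an extension of two shifts of $\Q$. In both cases $s=0$ by transfer. The unit $u$ transfers from $C\otimes\Q[u^{\pm1}]$.

(2) Suppose $\Sym^nX\ne0$ for all $n$. Consider the coevaluation $c:\one\to X\otimes X^\vee$ as an element of $\Sym(X\oplus X^\vee)$. Its $n$th power is the coevaluation of $\Sym^nX$, so $c$ is not nilpotent. Over $\Sym(X\oplus X^\vee)[c^{-1}]$, the unit is a retract of $X$, so by transfer it is one in $C$. Applying this to $\Sigma X$, we see that $\Sigma\one$ is a retract of $X$ if $\Lambda^nX\ne0$ for all $n$. If a symmetric and an exterior power of $X$ both vanish, then so does a tensor power, and $X=0$ by rigidity.

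Thus every nonzero object has $\one$ or $\Sigma\one$ as a retract. If $X$ is Schur-finite, the rectangle criterion shows that splitting off such summands terminates, and that $(a,b)$ is unique. If $X$ is not, then neither is any complement of $\one^N$ in $X$, so we can split off one more copy of $\one$.

(3) By Construction~\ref{cons:e}, some extension has an object of dimension $1/2$. Transfer it to $C$ and use (2).
\end{proof}

\begin{defn}
In a Nullstellensatzian $2$-ring, we call Schur-finite objects \emph{finite} and all others \emph{infinite}. The \emph{type} of $\one^a\oplus\Sigma\one^b$ is $(a|b)$.
\end{defn}

The finite objects form a thick subcategory, whose homotopy category is that of finite-dimensional super vector spaces over $k$. Finiteness and types are determined by which Schur functors vanish, and do not change under extension.

\begin{lm}\label{lm:primes}
The primes of a $2$-ring $\A$ are exactly the kernels of maps from $\A$ to Nullstellensatzian $2$-rings.
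\end{lm}
\begin{proof}
Such kernels are prime by Lemma~\ref{lm:deligne}(2). For the converse, pass to the quotient and assume that $0$ is prime. For $Z\neq0$, let $c_Z$ be its coevaluation and $A_Z=\Sym(Z\otimes Z^\vee)[c_Z^{-1}]$. This is nonzero because $c_Z^{\otimes n}\ne0$. The map $c_Z$ is split injective over a commutative algebra if and only if that algebra receives a map from $A_Z$. Since $c_{Z\otimes Z'}$ factors through both $c_Z$ and $c_{Z'}$, there is a map $A_Z\otimes A_{Z'}\to A_{Z\otimes Z'}$. Hence $\bigotimes_{Z\ne0}A_Z\neq0$. No $Z\ne0$ vanishes in a Nullstellensatzian extension of its category of compact modules.
\end{proof}

The main result of this subsection is the following.

\begin{prop}\label{prop:objects}
In a Nullstellensatzian $2$-ring, two infinite objects with the same Dimension are isomorphic.
\end{prop}

We first treat objects of generic dimension. This case is essentially in \cite{Noshift}, and we include a direct argument.

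\begin{lm}\label{lm:generic}
Let $X,X'$ be objects of a nonzero $2$-ring $D$ with $\Dim X=\Dim X'$. Suppose that $p(\dim X)$ is invertible for every nonzero $p\in\Q[t]$. Then $X$ and $X'$ are isomorphic in some extension of $D$.
\end{lm}
\begin{proof}
Put $R'=R_1\otimes_{\Q[t_0]}\Q(t_0)$, $\A'=\A^1\otimes_{R_1}R'$ and $\mathcal B=\A'\otimes_{R'}\A'$. The hypotheses provide a map $\mathcal B\to D$ sending the two universal objects to $X$ and $X'$. Let $m:\mathcal B\to\A'$ be the multiplication, and let $O$ be the image of $\one$ under the right adjoint of $\Ind(m)$. This is a commutative algebra in $\Ind(\mathcal B)$, and by the projection formula the two universal objects become isomorphic over $O$. It suffices to show that $\one\to O$ has a retraction, for then $O$ has nonzero image in $\Ind(D)$.

We claim that for $W\in\mathcal B$, the composition pairing of perfect $R'$-modules
\[\hom(\one,W)\otimes_{R'}\hom(W,\one)\to R'\]
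is perfect. This is a thick condition on $W$, and is preserved by external tensor products. So it is enough to check it in $\A'$, for $W=Y^{\otimes a}\otimes(Y^\vee)^{\otimes b}$. By Recollection~\ref{rec:free} we may take $a=b$. The Gram matrix is then indexed by permutations $\sigma,\tau$, and its entries are $t_0^{c(\sigma^{-1}\tau)}$, where $c$ counts cycles. The diagonal entries have strictly larger degree than the others, so the determinant is a nonzero polynomial in $t_0$. This proves the claim.

The fully faithful functor $\iota:\mathrm{Mod}(R')\to\Ind(\mathcal B)$ has a colimit-preserving right adjoint $\hom(\one,-)$. It also has a left adjoint $L$, with $L(W)=\hom(W,\one)^\vee$ for compact $W$. By the claim, the composite $\iota\hom(\one,W)\to W\to\iota L(W)$ is an equivalence for compact $W$, hence for all $W$. For $W=O$ the first map is $\one\to O$, since $\hom(\one,O)=\End(\one_{\A'})=R'$.
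\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:objects}]
Let $X,X'\in C$ be the two objects. For every $N$, write $X=\one^N\oplus X_N$ and $X'=\one^N\oplus X'_N$. In the reduced product of countably many copies of $C$, the objects $(X_N)_N$ and $(X'_N)_N$ have the same Dimension. Their dimension is $(\dim X-N)_N$, and a nonzero polynomial vanishes on only finitely many terms of this sequence. By Lemma~\ref{lm:generic}, they become isomorphic in an extension. Adding $(\one^N)_N$, so do $X$ and $X'$, and we conclude by transfer.
\end{proof}

\subsection{Dynkin quivers}

A \emph{Dynkin quiver} is a finite quiver whose components have underlying graphs of type $A$, $D$ or $E$. Fix one, $\Gamma$, and put $\D=\Fun(\Gamma,\Perf\Q)$.

\begin{recoll}\label{rec:dynkin}
We use the following facts \cite{Hap,Bru,IT,Kra}.
\begin{enumerate}
\item $\D$ is Krull--Schmidt, with finitely many indecomposables up to shift. Each indecomposable $P$ has $\hom(P,P)=\Q$. There is no cycle of nonzero maps through two or more pairwise non-isomorphic indecomposables. Over any field extension of $\Q$, every finite-dimensional representation of $\Gamma$ is defined over $\Q$.
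\item $\D$ has a full exceptional collection and a Serre functor $S$. For indecomposable $P$, we choose a generator $\sigma_P:P\to SP$ of $\hom(P,SP)\simeq\Q$. Composition identifies $\hom(N,SP)$ with the dual of $\hom(P,N)$.
\item Every thick subcategory $\T\subset\D$ is of the form $\Fun(\Gamma',\Perf\Q)$ for a Dynkin quiver $\Gamma'$, so that (1) and (2) apply to it. It is part of a semiorthogonal decomposition with $\T^\perp=\{N:\hom(\T,N)=0\}$, and $\T$ is the left orthogonal of $\T^\perp$. The thick subcategories are in bijection with the noncrossing partitions associated to $\Gamma$.
\end{enumerate}
\end{recoll}

\begin{nota}
A \emph{representation} in a $2$-ring $C$ is an object $F$ of $\Fun(\Gamma,C)=\D\otimes C$. For $P\in\D$, we also write $P$ for $P\otimes\one$, and $[P,F]\in C$ for the $C$-valued mapping object. With $S_v$ the simple representation at a vertex $v$, we put
\[\Dim F=\sum_v[S_v]\otimes\Dim F_v\ \in\ K_0(\D)\otimes\prod_i\pi_{2i}\End(\one).\]
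This is additive, and $\Dim(P\otimes X)=[P]\otimes\Dim X$.

For each thick subcategory $\T$ we fix a full exceptional collection $E_1,\dots,E_r$ of $\N=\T^\perp$, so $r=r(\T)$. Every $F$ sits in a functorial cofiber sequence
\[F_\T\to F\to F_\N,\qquad F_\T\in\T\otimes C,\quad F_\N\in\N\otimes C,\]
and $[P,F_\T]=[P,F]$ for $P\in\T$. We have $K_0(\D)=K_0(\T)\oplus\bigoplus_j\Z[E_j]$, and we write $d_j(F)$ for the coefficient of $[E_j]$ in $\Dim F$.
\end{nota}

\begin{lm}\label{lm:finitepart}
Let $C$ be Nullstellensatzian, and suppose $[P,F]$ is finite for all $P\in\T$. Then $F_\T\cong V$ for some $V\in\T$, whose class in $\V(\T)$ is unique.
\end{lm}
\begin{proof}
Write $\T=\Fun(\Gamma',\Perf\Q)$. Then $F_\T$ is a representation of $\Gamma'$ in finite objects. As the category generated by $\Gamma'$ is free, isomorphism classes of such representations can be computed in the homotopy category. They are therefore pairs, even and odd, of finite-dimensional representations over $k$. Now apply Recollection~\ref{rec:dynkin}(1).
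\end{proof}

\section{The construction}\label{sec:cons}

Let $\A_\Gamma$ be the free $2$-ring on a representation of $\Gamma$. In the notation of \cite{Fr}, it consists of the compact objects of $\mathrm{Fr}^{\mathrm{rig}}(\Ind\D^{\mathrm{op}})$, formed over $\mathrm{Mod}(\Q)$. Fix a $2$-ring $B$ and put $\A=B\otimes\A_\Gamma$. In this section and the next, representations take values in $2$-rings under $B$.

\begin{defn}
A representation $F$ in $C$ classifies a map $\A\to C$, $Z\mapsto Z(F)$, whose kernel we denote by $\ker F$. We call $F$ a \emph{point} if $C$ is Nullstellensatzian. We write $F\sto G$ if $\ker G\subset\ker F$.
\end{defn}

By Lemma~\ref{lm:primes}, the primes of $\A$ are the kernels of points, and $\sto$ is specialization in $\Spc(\A)$. The kernel of a point does not change under extension. All our specializations will come from one-parameter families, by means of the next lemma.

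\begin{lm}\label{lm:eps}
Let $C$ be a nonzero $2$-ring and $C[\eps]=C\otimes\Q[\eps]$, with $|\eps|=0$. There is an extension $C\langle\eps\rangle$ of $C[\eps]$ in which $\eps$ is invertible, and which kills every object that vanishes at $\eps=0$.
\end{lm}
\begin{proof}
The objects vanishing at $\eps=0$ are those on which $\eps$ acts invertibly. They form a thick ideal $J$, and we take $C\langle\eps\rangle=(C[\eps]/J)[\eps^{-1}]$. If this were zero, some $\eps^n:\one\to\one$ would factor in $C[\eps]$ through an object of $J$. It would then be divisible by $\eps^{n+1}$ in the polynomial ring $(\pi_0\End(\one_C))[\eps]$, which is impossible.
\end{proof}

\begin{lm}\label{lm:deg}
Let $C$ be Nullstellensatzian. The following hold for representations in $C$.
\begin{enumerate}
\item For a cofiber sequence $F'\to F\to F''$, we have $F\sto F'\oplus F''$.
\item $F\sto F\oplus H\oplus\Sigma H$ for all $F$ and $H$.
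\item For $N\in\N\otimes C$, there are $W_j\in C$ with $F\oplus N\sto F\oplus\bigoplus_jE_j\otimes W_j$.
\end{enumerate}
In each case, the two sides have the same Dimension.
\end{lm}
\begin{proof}
For (1), write $F=\cofib(\partial:\Sigma^{-1}F''\to F')$. The representation $\cofib(\eps\partial)$ in $C[\eps]$ is $F'\oplus F''$ at $\eps=0$, and is isomorphic to $F$ in $C\langle\eps\rangle$. So if $Z(F'\oplus F'')=0$, then $Z(F)$ vanishes in $C\langle\eps\rangle$, hence in $C$. For (2), apply (1) to the projection $F\oplus H\to F$. For (3), apply (1) repeatedly to the filtration of $N$ given by the exceptional collection.
\end{proof}

We now attach invariants to a point.

\begin{cons}
For each $\T$, let $\psi_\T:B\otimes R_r\to\A$ be the map which sends $t_{j,i}$ to the $i$th component of $d_j$ of the universal representation. The \emph{label} of a point $F$ is the triple $(\T,V,x)$, where
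\begin{itemize}
\item $\T=\{P\in\D:[P,F]\text{ is finite}\}$, a thick subcategory;
\item $V\in\V(\T)$ is the class of $F_\T$, as in Lemma~\ref{lm:finitepart};
\item $x=\psi_\T^{-1}(\ker F)\in\Spc(B\otimes R_r)$.
\end{itemize}
\end{cons}

\begin{lm}\label{lm:label}
The label of a point $F$ depends only on $\ker F$.
\end{lm}
\begin{proof}
For every $Z\in\A$, the prime $\ker F$ determines which $S_\lambda Z(F)$ vanish. Hence it determines whether $Z(F)$ is finite, and if so its type. This takes care of $\T$, and therefore of $x$.

Let $g$ be a morphism in $\A$ such that $g(F)$ has finite source and target. Whether $g(F)=0$ can be read off from the types of its source, target and cofiber. Applying this to the morphisms $S_\lambda(g)$, we see that $\ker F$ determines which Schur functors kill the image of $g(F)$. Hence it determines the type of this image.

Now let $P\in\T$ be indecomposable, let $S$ be the Serre functor of $\T$, and take $g=[\sigma_P,-]$. Then $g(F)$ is obtained from the map $\hom(SP,V)\to\hom(P,V)$ by tensoring with $\one$. By Serre duality, the rank of that map in degree $n$ is the rank of the composition pairing
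\[\Hom(\Sigma^nSP,V)\times\Hom(V,\Sigma^nSP)\to\Q,\]
which is the multiplicity of $\Sigma^nSP$ in $V$. So the type of the image of $g(F)$ counts the even and the odd shifts of $SP$ in $V$. As $P$ varies, this recovers $V\in\V(\T)$.
\end{proof}

Next, we describe our candidates for the primes.

\begin{cons}\label{cons:standard}
Let $V\in\T$. A \emph{standard point of shape $(\T,V)$} is a point of the form
\[G=V\oplus\bigoplus_{j=1}^rE_j\otimes Y_j\]
with all $Y_j$ infinite. The same formula, applied to the universal objects, defines a map $\Phi_{\T,V}:\A\to B\otimes\A^r$. Using Construction~\ref{cons:e}, we put
\[e_{\T,V}(Z)=e(\Phi_{\T,V}Z)\in B\otimes R_r.\]
\end{cons}

\begin{prop}\label{prop:standard}
A standard point $G$ of shape $(\T,V)$ has a label of the form $(\T,V,x)$, and
\[\ker G=\{Z\in\A:e_{\T,V}(Z)\in x\}.\]
Every $x\in\Spc(B\otimes R_r)$ occurs in this way.
\end{prop}
\begin{proof}
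If $P\in\T$, then $[P,G]=[P,V]$ is finite. If $P\notin\T$, then $\hom(P,E_j)\ne0$ for some $j$, so $[P,G]$ has a shift of $Y_j$ as a retract. Clearly $G_\T=V$ and $d_j(G)=\Dim Y_j$. So the label is $(\T,V,x)$, where $x$ is the kernel of the map $B\otimes R_r\to C$ determined by the $Y_j$.

Put $C'=C\otimes_{R_r}\A^r$. Let $Y'_j\in C'$ be the universal objects and $G'=V\oplus\bigoplus_jE_j\otimes Y'_j$. By Construction~\ref{cons:e}, $e_{\T,V}(Z)\in x$ if and only if $Z(G')=0$. In that case $Z(G)=0$, because the $Y_j$ define a retraction $C'\to C$ sending $G'$ to $G$.

Suppose instead that $Z(G')\neq0$. By Lemma~\ref{lm:primes}, it stays nonzero in some Nullstellensatzian extension of $C'$. There, Lemma~\ref{lm:deg}(2) gives
\[G'\sto V\oplus\bigoplus_jE_j\otimes(Y'_j\oplus Y_j\oplus\Sigma Y_j).\]
As $\Dim Y'_j=\Dim Y_j$, the right-hand side is isomorphic to $G$ by Proposition~\ref{prop:objects}. Hence $Z(G)\ne0$.

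Finally, given $x$, write it as the kernel of $B\otimes R_r\to C$ with $C$ Nullstellensatzian. In a Nullstellensatzian extension of $C\otimes_{R_r}\A^r$, choose an infinite object $T$ and take $Y_j=Y'_j\oplus T\oplus\Sigma T$.
\end{proof}

\begin{lm}\label{lm:down}
Let $F$ be a point and $\T$ a thick subcategory such that $F_\T\cong V$ for some $V\in\T$. Then $F\sto G$ for a standard point $G$ of shape $(\T,V)$, in the same $2$-ring, with $\Dim G=\Dim F$.
\end{lm}
\begin{proof}
Choose an infinite object $T$. By Lemma~\ref{lm:deg},
\[F\sto V\oplus F_\N\sto V\oplus\bigoplus_jE_j\otimes W_j\sto V\oplus\bigoplus_jE_j\otimes(W_j\oplus T\oplus\Sigma T).\qedhere\]
\end{proof}

\section{The proof}\label{sec:proof}

We can now state the main theorem precisely.

\begin{thm}\label{thm:main}
Let $\Gamma$ be a Dynkin quiver and $B$ a $2$-ring. Labels define a bijection
\[\Spc(B\otimes\A_\Gamma)\xrightarrow{\ \sim\ }\coprod_{\T\subset\D}\ \coprod_{V\in\V(\T)}\Spc(B\otimes R_{r(\T)}).\]
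It restricts to a homeomorphism on each piece, and $\supp Z$ meets the piece indexed by $(\T,V)$ in $\supp e_{\T,V}(Z)$. Every prime is the kernel of a standard point, and in particular of a sum $\bigoplus_PP\otimes X_P$ indexed by the indecomposable representations of $\Gamma$.
\end{thm}

What is missing is a converse to Lemma~\ref{lm:down}. For the rest of this section, fix a point $F$ in $C$ with label $(\T,V,x)$, and let $\N=\T^\perp$.

\begin{defn}
A \emph{deformation} of $F$ is a representation $F'$ in an extension of $C$, not necessarily Nullstellensatzian, such that
\[\ker F\subset\ker F',\qquad F'_\T\cong V,\qquad\Dim F'=\Dim F.\]
\end{defn}

The key step is the following.

\begin{prop}\label{prop:absorb}
Every morphism $\theta$ in $\N$ factors through some deformation of $F$. In particular, every object of $\N$ is a retract of a deformation of $F$.
\end{prop}

Let $S$ denote the Serre functor of $\N$. We call a finite direct sum of maps $\sigma_P:P\to SP$, with $P\in\N$ indecomposable, a \emph{socle map}. Repetitions are allowed. We begin with these.

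\begin{lm}\label{lm:socle}
Every socle map factors through $F$.
\end{lm}
\begin{proof}
Suppose that $\sigma:A\to A'$ in $\N$ factors as $A\xrightarrow{i}F\xrightarrow{p}A'$, and let $P\in\N$ be indecomposable. By induction, it suffices to show that $\sigma\oplus\sigma_P$ factors through $F$. For this we need maps $s:P\to F$ and $q:F\to SP$ with
\[ps=0,\qquad qi=0,\qquad qs=\sigma_P.\]

Put $X=[P,F]$. Since $P\notin\T$, this object is infinite. By Lemma~\ref{lm:deligne}(2), the composition pairing $\Hom(\one,X)\times\Hom(X,\one)\to k$ has infinite rank. We have $\Hom(P,F)=\Hom(\one,X)$, and applying $[P,-]$ gives a map
\[\Hom(F,SP)\to\Hom(X,\one),\qquad q\mapsto\bar q,\]
such that $qs=\bar q(s)\cdot\sigma_P$.

This map has finite-dimensional cokernel. Indeed, $SP\in\N$, so that
\[\Hom(F,SP)=\Hom(F_\N,SP)=\Hom([P,F_\N],\one).\]
The second identification is Serre duality: it holds for objects $N\otimes W$ with $N\in\N$ and $W\in C$, and these generate $\N\otimes C$. So the cokernel embeds into $\Hom([P,V],\one)$, which is finite-dimensional.

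The conditions $ps=0$ and $qi=0$ take values in the spaces $\Hom(P,A')$ and $\Hom(A,SP)$, computed in $\D\otimes C$, and these are finite-dimensional over $k$. So the $s$ and the $\bar q$ satisfying these conditions form subspaces of finite codimension in $\Hom(\one,X)$ and $\Hom(X,\one)$. A pairing of infinite rank is nonzero on such subspaces. Rescaling, we obtain $\bar q(s)=1$.
\end{proof}

The next lemma assembles two morphisms into a larger one.

\begin{lm}\label{lm:perturb}
Let $P\xrightarrow{\beta}U'\xrightarrow{a}A$ be a cofiber sequence in $\N$, and $\theta:U\to U'$ a morphism in $\N$. If $a\theta\oplus\beta:U\oplus P\to A\oplus U'$ factors through a deformation of $F$, then so does $\theta$.
\end{lm}
\begin{proof}
Let $F'$ be the given deformation, in an extension $D$ of $C$. We have maps $i:U\to F'$, $j:P\to F'$, $p:F'\to A$ and $q:F'\to U'$ such that
\[pi=a\theta,\qquad qj=\beta,\qquad pj=0,\qquad qi=0.\]
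Form the pullback $M=F'\times_AU'$ of $p$ and $a$, with projections $\pi_1$ and $\pi_2$. There are three maps into $M$, which we list together with their composites with $(\pi_1,\pi_2)$:
\[\tilde\beta:P\to M,\ \ (0,\beta);\qquad\tilde\jmath:P\to M,\ \ (j,0);\qquad\tilde\imath:U\to M,\ \ (i,\theta).\]
The first is the fiber of $\pi_1$. The other two exist because $pj=0$ and $pi=a\theta$. Define a representation in $D[\eps]$ by
\[F_\eps=\cofib(\tilde\beta-\eps\tilde\jmath:P\to M).\]
At $\eps=0$ this is $F'$. Let $F''$ be its image in $D\langle\eps\rangle$. By Lemma~\ref{lm:eps}, $\ker F'\subset\ker F''$. Both $F'$ and $F''$ are cofibers of maps $P\to M$, so they have the same Dimension. As $P\in\N$, we also have $F''_\T\cong M_\T\cong F'_\T$. Thus $F''$ is a deformation of $F$.

Consider $\rho=q\pi_1+\eps\pi_2:M\to U'$. We compute
\[\rho\circ(\tilde\beta-\eps\tilde\jmath)=\eps\beta-\eps qj=0,\qquad\rho\circ\tilde\imath=qi+\eps\theta=\eps\theta.\]
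By the first equation, $\rho$ factors through $F''$. By the second, so does $\eps\theta$. Since $\eps$ is invertible in $D\langle\eps\rangle$, so does $\theta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:absorb}]
For $\theta:U\to U'$ in $\N$, define
\[\ell(\theta)=\sum_P\operatorname{rank}\big(\Hom(P,U)\to\Hom(P,U')\big),\]
where $P$ runs over the isomorphism classes of indecomposables of $\N$. This sum is finite by Recollection~\ref{rec:dynkin}, and this is the crucial use of the Dynkin hypothesis. We prove by induction on $\ell(\theta)$ that $\theta\oplus\sigma$ factors through a deformation of $F$, for every socle map $\sigma$. If $\ell(\theta)=0$, then $\theta=0$, and Lemma~\ref{lm:socle} applies.

Otherwise, consider the finite nonempty set of indecomposables contributing to $\ell(\theta)$. Since there are no cycles, it contains some $P$ which receives no nonzero map from another member of the set. Choose $b:P\to U$ with $\beta:=\theta b\ne0$.

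We claim that $\beta$ factors through $\sigma_P$. Let $g:P'\to P$ be the restriction of $\operatorname{fib}(\sigma_P)\to P$ to an indecomposable summand. If $P'\cong P$, then $g=0$, as otherwise $g$ would be invertible and $\sigma_P$ would vanish. If $P'\not\cong P$, then $\beta g=0$ by the choice of $P$. So $\beta$ vanishes on the fiber of $\sigma_P$, which proves the claim.

Let $a:U'\to A$ be the cofiber of $\beta$. Passing from $\theta$ to $a\theta$ increases none of the ranks above. It lowers the rank at $P$, because $\theta b\neq0$ and $a\theta b=0$. So $\ell(a\theta)<\ell(\theta)$. By induction, $a\theta\oplus\sigma\oplus\sigma_P$ factors through a deformation of $F$. By the claim, so does $a\theta\oplus\sigma\oplus\beta$. Now apply Lemma~\ref{lm:perturb} to the morphism $\theta\oplus\sigma$ and to the cofiber sequence with maps $(\beta,0)$ and $a\oplus\mathrm{id}$. It shows that $\theta\oplus\sigma$ factors through a deformation of $F$.

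The last assertion is the case where $\theta$ is an identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lm:down}, there is a standard point $G=V\oplus\bigoplus_jE_j\otimes Y_j$ in $C$ with $\ker G\subset\ker F$ and $\Dim G=\Dim F$. We show that $\ker F\subset\ker G$.

By Proposition~\ref{prop:absorb}, for every $N\in\NN$ there is a deformation $F_N$, in an extension $D_N$ of $C$, which has $\bigoplus_jE_j^{\oplus N}$ as a retract. Let $C'$ be a Nullstellensatzian extension of the reduced product of the $D_N$, and let $F_\infty$ be the image of $(F_N)_N$ in $C'$. This is again a deformation of $F$, and
\[F_\infty\cong H\oplus\bigoplus_jE_j\otimes X,\qquad X=(\one^N)_N,\]
for some $H$ with $H_\T\cong V$. The object $X$ is infinite, since it has every $\one^N$ as a retract.

There is thus a cofiber sequence $\Sigma^{-1}H_\N\to V\to H$. By Lemma~\ref{lm:deg}(1) and (3), in $C'$ we have
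\[G\ \sto\ H\oplus\Sigma^{-1}H_\N\oplus\bigoplus_jE_j\otimes Y_j\ \sto\ H\oplus\bigoplus_jE_j\otimes(W_j\oplus Y_j)\]
for some objects $W_j$. The last representation has Dimension $\Dim G=\Dim F=\Dim F_\infty$. Comparing the coefficients of $[E_j]$ gives $\Dim(W_j\oplus Y_j)=\Dim X$. Both objects are infinite, so they are isomorphic by Proposition~\ref{prop:objects}. Hence $G\sto F_\infty$, and
\[\ker F\subset\ker F_\infty\subset\ker G\subset\ker F.\]

So every prime is the kernel of a standard point. By Lemma~\ref{lm:label} its label is well defined. By Proposition~\ref{prop:standard}, the label determines the prime, all labels occur, and supports are as stated. The formula for supports shows that the inclusion of each piece $\Spc(B\otimes R_r)$ is continuous. It has the continuous left inverse $\Spc(\psi_\T)$, so it is an embedding.
\end{proof}

\section{Some calculations}\label{sec:calc}

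From now on, $B=\Perf(\Q)$. In this section we determine how the pieces in Theorem~\ref{thm:main} fit together. We do not distinguish between a point and its kernel. An object $V\in\D$ defines a prime $\ker V$, namely the one with label $(\D,V,0)$.

\begin{nota}
For a homogeneous $s\in\pi_*\End(\one_{\A_\Gamma})$, let $D(s)$ be the complement of $\supp\cofib(s)$. For a thick subcategory $\T$ and $V\in\T$, put
\[U(\T,V)=\{F:F_\T\sto V\}.\]
\end{nota}

\begin{thm}\label{thm:top}
The sets $D(s)$ and $U(\T,V)$ are quasi-compact open, and they generate the topology of $\Spc(\A_\Gamma)$. The sets $U(\D,V)$ are finite.
\end{thm}

We need to know that specializations between finite-dimensional representations persist in families.

\begin{lm}\label{lm:family}
Let $V,V'\in\D$ with $V\sto V'$, and let $M\in\A_\Gamma\otimes R_r$. Then $\supp M(V)\subset\supp M(V')$ in $\Spec^h(R_r)$.
\end{lm}
\begin{proof}
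Both supports are cut out by finitely many homogeneous equations. By Hilbert's Nullstellensatz, it suffices to compare them at points $(c_{j,i})$ with coordinates in a number field $L$. Such a point gives a map $R_r\to L[w]$, $t_{j,i}\mapsto c_{j,i}w^i$, where $|w|=2$. It lies in the support of a perfect module $K$ if and only if $K\otimes_{R_r}L[w^{\pm1}]\ne0$. By the structure of perfect $L[w]$-modules, this holds if and only if the total dimension of $\pi_*(K\otimes_{R_r}L[w]/w^n)$ is unbounded in $n$.

Since $L[w]/w^n$ is finite-dimensional over $\Q$, we may regard $Z_n=M\otimes_{R_r}L[w]/w^n$ as an object of $\A_\Gamma$. As $V\sto V'$, every Schur functor that kills $Z_n(V')$ also kills $Z_n(V)$. By the rectangle criterion, the total dimension of $Z_n(V)$ is at most that of $Z_n(V')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:top}]
Consider the points whose vertices are finite, of types componentwise at most those of $V$. They form an open set, defined by the vanishing of rectangular Schur functors. It is finite, since its points have labels $(\D,V'',0)$ with $V''$ of bounded size. So the set $U(\D,V)$ of generizations of $V$ is finite and open. The set $U(\T,V)$ is its preimage under the spectral map induced by the endomorphism of $\A_\Gamma$ which classifies $F\mapsto F_\T$. Hence it is quasi-compact open, as are the $D(s)$.

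Suppose that each of our sets which contains a point $F'$ also contains a point $F$. We claim that $F\sto F'$. Let $(\T,V',\mathfrak p')$ be the label of $F'$. Then $F'\in U(\T,V')$, so $F_\T\sto V'$. In particular $F_\T$ has finite vertices, and $F_\T\cong V$ for some $V\in\T$ with $V\sto V'$. Let $\mathfrak p\subset R_r$ be the homogeneous prime corresponding to $\psi_\T^{-1}(\ker F)$. The sets $D(s)$ show that $\mathfrak p\subset\mathfrak p'$. In terms of labels, we have
\[F\sto(\T,V,\mathfrak p)\sto(\T,V,\mathfrak p')\sto(\T,V',\mathfrak p').\]
The first step is Lemma~\ref{lm:down}, and the second takes place inside one piece. For the third, by Theorem~\ref{thm:main} we need $\supp e_{\T,V}(Z)\subset\supp e_{\T,V'}(Z)$ for all $Z$. Carrying out Construction~\ref{cons:standard} with the universal representation in place of $V$ gives an object $M\in\A_\Gamma\otimes R_r$ with $M(V)=e_{\T,V}(Z)$ and $M(V')=e_{\T,V'}(Z)$. So Lemma~\ref{lm:family} applies, and the claim follows.

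Now let $O$ be an open neighbourhood of $F'$. No point outside $O$ specializes to $F'$, so by the claim each of them is missed by one of our sets containing $F'$. The complement of $O$ is compact in the patch topology, so finitely many such sets suffice. Their intersection is a neighbourhood of $F'$ contained in $O$.
\end{proof}

We apply this to the free $2$-ring $\A^+$ on an object $X$ with a map $f:\one\to X$. This is the category denoted by $\mathbb A^{1,+}$ in \cite{BHR}.

\begin{cor}\label{cor:pointed}
There is a bijection
\[\Spc(\A^+)\cong\Spec^h\Q[t_0,t_1,\dots]\ \sqcup\ (\Z\times\NN),\qquad t_i=t_i(X).\]
The first part is the locus where $X$ is infinite, and at $(d,n)$ the object $X$ is finite of dimension $d$. The topology is generated by the sets $D(s)$, for homogeneous $s\in\Q[t_0,t_1,\dots]$, and by the finite sets $\{(d,0),\dots,(d,n)\}$.
\end{cor}
\begin{proof}
Let $\Gamma=(0\to1)$. The locus $U\subset\Spc(\A_\Gamma)$ where $F_0$ has type $(1|0)$ is quasi-compact open: it is defined by $\Lambda^2F_0=0$ and $\dim F_0\ne0$. Let $\A_U$ be the corresponding quotient of $\A_\Gamma$. There $F_0$ is invertible, since the cofiber of its evaluation has empty support. So $\one\to F_0^{-1}\otimes F_1$ defines a map $\A^+\to\A_U$, which is a section of the map $\A_U\to\A^+$ classifying $f$. Hence $\Spc(\A^+)\to U$ is a split embedding. It is surjective because $F_0\cong\one$ at every point of $U$.

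Let $P_0=(\Q\xrightarrow{\sim}\Q)$, so that $[P_0,F]=F_0$. At a point of $U$, the subcategory $\T$ contains $P_0$, so it is either $\langle P_0\rangle$ or $\D$. In the first case $V=P_0$, and we get one copy of $\Spec^h(R_1)$. In the second case the point is determined by the type $(a|b)$ of $X$ and by whether $f$ vanishes, where $f\ne0$ requires $a\ge1$. Apply Lemma~\ref{lm:deg}(1) to the cofiber sequence $(0\to\Q)\to P_0\to(\Q\to0)$ and to its rotation. This gives
\[(a|b,\ f\ne0)\ \sto\ (a|b,\ f=0)\ \sto\ (a+1|b+1,\ f\ne0).\]
So the finite points with $a-b=d$ form one chain, which we enumerate by $\NN$. The sets $D(t_0-d)$ show that there are no specializations between different chains.

Finally, we intersect the generators from Theorem~\ref{thm:top} with $U$. By \cite[Corollary 4.2]{Fr}, $\End(\one_{\A_\Gamma})$ is free on the Dimensions of $F_0$ and $F_1$, so the $D(s)$ restrict to the sets in the statement. If $\T\subset\langle P_0\rangle$, then $U(\T,V)\cap U$ is empty or all of $U$. Otherwise the type of $X$ is bounded on it, so it is a finite union of initial segments of chains. Each initial segment is of the form $U(\D,V)\cap U$.
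\end{proof}

In particular, over any Dimension other than $(d,0,0,\dots)$ with $d\in\Z$, there is exactly one prime. It is realized both by a zero map $\one\to X$ and by a split injection. This is the source of the failure of the Nerves of Steel conjecture in \cite{BHR}.

\begin{ques}\label{q:order}
For $V,V'\in\D$, is the relation $V\sto V'$ always generated by the degenerations of Lemma~\ref{lm:deg}(1), in the $2$-periodic derived category?
\end{ques}

\section{Consequences for finite-dimensional representations}\label{sec:conseq}

Let $\Gamma$ have $n$ vertices, and let $\delta\in K_0(\D)=\Z^n$. The Dimensions of the vertices give a map $R_n\to\End(\one_{\A_\Gamma})$. Put $\A_{\Gamma,\delta}=\A_\Gamma\otimes_{R_n}\Q$, where $t_{v,0}\mapsto\delta_v$ and the other generators map to zero. This is the free $2$-ring on a representation of Dimension $\delta\otimes\Dim\one$. It is the analogue for quivers of Deligne's $\mathrm{Rep}(GL_t)$ at an integer $t$.

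\begin{cor}\label{cor:nss}
For $Z,Z'\in\A_\Gamma$, the following are equivalent.
\begin{enumerate}
\item In $\A_{\Gamma,\delta}$, the object $Z$ lies in the thick ideal generated by $Z'$.
\item For every $V\in\D$ of class $\delta$, if $Z'(V)=0$ then $Z(V)=0$.
\end{enumerate}
\end{cor}
\begin{proof}
Every $V$ of class $\delta$ defines a map $\A_{\Gamma,\delta}\to\Perf(\Q)$, so (1) implies (2). Assume (2). It suffices to show that $Z(F)=0$ for every point $F$ of Dimension $\delta\otimes\Dim\one$ with $Z'(F)=0$. Let $(\T,V,x)$ be the label of $F$. Then $\delta=[V]+\sum_jm_j[E_j]$ for some integers $m_j$. For large $N$, the object
\[V_N=V\oplus\bigoplus_jE_j\otimes(\Q^{N+m_j}\oplus\Sigma\Q^N)\]
has class $\delta$. Take the ultraproduct of copies of $\Perf(\Q)$ along a non-principal ultrafilter, and a Nullstellensatzian extension of it. There $(V_N)_N$ becomes a standard point with label $(\T,V,x)$. By Theorem~\ref{thm:main}, its kernel is $\ker F$.

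A nonzero object of the ultraproduct has $\one$ or $\Sigma\one$ as a retract, so it stays nonzero in the extension. Hence $\ker F$ consists of the objects which vanish on $V_N$ for almost all $N$, in the sense of the ultrafilter. By (2), if $Z'$ has this property then so does $Z$.
\end{proof}

Condition (1) asks for a single finite construction of $Z$ from $Z'$. It is then valid for all representations of Dimension $\delta\otimes\Dim\one$, of any size and in any $2$-ring.

We end by showing that some hypothesis on the quiver is needed, even at points with no finite-dimensional part.

\begin{ex}\label{ex:wild}
Let $\Gamma$ have two vertices and three parallel arrows, and let $P_N$ be its indecomposable preprojective representations. They satisfy $\hom(P_N,P_N)=\Q$. Their dimension vectors grow without bound, and their slopes converge to an irrational number, a root of $z^2-3z+1$. For an indecomposable $P\in\D$, the Euler form $\chi(P,-)$ is a nonzero linear form with integer coefficients. So $|\chi(P,P_N)|\to\infty$.

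Let $F=(P_N)_N$, regarded in a Nullstellensatzian extension of an ultraproduct of copies of $\Perf(\Q)$. Then $[P,F]$ is infinite for every nonzero $P\in\D$. The same holds for $F'=F\oplus F\oplus\Sigma F$, and $\Dim F'=\Dim F$. However, the endomorphism object $[F,F]$ is $\one$, while $[F',F']$ has type $(5|4)$. The object $\Lambda^2[-,-]$ of $\A_\Gamma$ therefore vanishes at $F$ but not at $F'$. So two different primes have $\T=0$ and the same Dimension.
\end{ex}

\end{document}
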